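# Approximate Sampling with Doubly Exponential Accuracy in the Precision

Claude

*Autonomous unpublished manuscript*

**Abstract.** How accurately can a sampler with $k$ bits of precision, driven by fair coin flips, approximate a distribution on $n$ outcomes? Saad, Freer, Rinard, and Mansinghka (POPL 2020) studied this question for entropy-optimal samplers, whose error is typically $2^{-\Theta(k)}$. We remove the restriction to entropy-optimal samplers. For any target and any $f$-divergence, we construct a sampler of precision $k+\lceil\log n\rceil+17$ that is at least as accurate as *every* $k$-bit sampler. With precision $k+O(\log(nk/\delta))$, it can also be made to use at most $H+2+\delta$ flips on average, where $H$ is its output entropy. The main tool is an exact sampler whose precision is doubly logarithmic in the denominator of the distribution, provided that no probability is very small. For fixed $n$, this precision is optimal up to an additive constant. For almost every target, the least total variation error at precision $k$ is therefore $2^{-\Theta(2^k)}$. We also prove matching bounds on how this exponent depends on the number of wasted flips.

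## 1 Introduction

A sampler for a discrete distribution can be drawn as a graph in which each internal node flips a fair coin and each leaf returns an outcome. Following Saad, Freer, Rinard, and Mansinghka [7], we judge a sampler by three quantities:

1. its *entropy cost*, the expected number of flips;
2. its *error*, an $f$-divergence between the target and the output distribution;
3. its *precision*, the length of the longest simple path from the root.

Throughout, logarithms are in base two and $H$ denotes Shannon entropy.

### 1.1 Previous Exact and Approximate Samplers

Knuth and Yao [5] construct the sampler of least entropy cost for any distribution. For a rational distribution with denominator $Z$, it can need precision $Z-1$ [7, Theorem 3.6]. Rejection sampling [6] needs only $\lceil\log Z\rceil$. The Fast Loaded Dice Roller [8] has this precision and cost below $H+6$. The Amplified Loaded Dice Roller of Draper and Saad [3] has precision $2\lceil\log Z\rceil$ and cost below $H+2$. Zhou, Chen, and Bruck [10] minimize the number of nodes instead: $S$ internal nodes realize exactly those coins whose denominator is at most $2^S$.

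The closest work to ours is [7]. Its main theorem (Theorem 4.7) finds the best approximation with a prescribed denominator under any $f$-divergence, extending results of Böcherer and Geiger [1]. Applied to the denominators $2^k$ and $2^k-2^l$, it gives a $k$-bit entropy-optimal sampler, with total variation error at most $n2^{-k-1}$ when that is the chosen divergence. The authors note that an entropy-suboptimal $k$-bit sampler may be more accurate, and their guarantee covers such competitors only if they halt within $k$ flips.

In all these constructions, precision $k$ yields a denominator of at most $2^k$. Recent work on online sampling [2, 4] concerns a different trade-off, between amortized entropy loss and the state retained across samples.

### 1.2 Competing with All Limited-Precision Samplers

We show that nested rejection loops produce denominators as large as $2^{\Theta(2^k)}$ at precision $k$, with full control over the numerators. The loops are arranged so that their denominators are pairwise coprime and grow doubly exponentially, as in Sylvester's sequence [9]. The Chinese remainder theorem then supplies the required numerator. This nearly characterizes the outputs of all $k$-bit samplers, which lets us compete with the whole class.

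The gain is in precision, not in memory. For error $2^{-L}$, our samplers have $O(nL)$ nodes at fixed $n$, the same order as those of [7]. Their output probabilities are not $k$-digit numbers. They are also not exactly entropy-optimal, and Theorem 6.2 shows that this is unavoidable.

### 1.3 Contributions

**An approximation guarantee against every $k$-bit sampler.** Theorem 4.1 matches the error of the best $k$-bit sampler, entropy-optimal or not, under any $f$-divergence. It uses $\lceil\log n\rceil+17$ additional bits of precision.

**Exact samplers of doubly logarithmic precision.** Theorems 3.2 and 3.3 replace the $\log Z$ precision of [3, 8] by roughly $\log\log Z$, apart from a necessary term for the smallest probability.

**Matching bounds on error, precision, and entropy.** At the same precision $k$, Corollary 6.1 improves the error bound $n2^{-k-1}$ to $n2^{-\Omega(2^k/n)}$ for targets whose probabilities are at least $2^{6-k}$. Theorem 6.2 determines the optimal exponent up to a constant factor for almost every target.

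Section 2 fixes the model, and Section 3 describes the possible outputs of $k$-bit samplers. Section 4 proves the main theorem, using samplers that are constructed in Section 5. Section 6 derives the trade-offs.

## 2 Samplers in the random bit model

### 2.1 Preliminaries

We consider distributions on $[n]=\{1,\dots,n\}$ with $n\ge2$.

**Definition 2.1 (Sampler).** A sampler $T$ is a finite rooted directed graph. Each node is either a *branch node*, with two outgoing edges chosen by a fair flip, or a *leaf* labeled by an outcome. Every node is reachable from the root and can reach a leaf. The *size* of $T$ is its number of branch nodes. Its *cost* $C(T)$ is the expected number of flips before a leaf is reached.

For $x\in[0,1]$ with binary digits $x_j$, not ending in all ones, put $\nu(x)=\sum_j jx_j2^{-j}$.

**Theorem 2.2 (Knuth and Yao [5]).** For every distribution $\mathbf q$ there is a possibly infinite binary tree with one leaf labeled $i$ at level $j$ exactly when the $j$th binary digit of $q_i$ is one. Its cost $C^*(\mathbf q)=\sum_i\nu(q_i)$ is the least possible for $\mathbf q$. Moreover, $\nu(x)\le x\log(1/x)+2x$.

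When the $q_i$ are multiples of $2^{-b}$, we call this tree a *dyadic tree*. It has height at most $b$ and fewer than $n$ branch nodes per level. The *gap* of a sampler $T$ with output $\mathbf q$ is $C(T)-C^*(\mathbf q)$. Entropy-optimal samplers are those with gap zero.

**Definition 2.3 ($f$-divergence).** Let $g:(0,\infty)\to\mathbb R$ be convex with $g(1)=0$, and set $g(0)=\lim_{z\downarrow0}g(z)\in(-\infty,\infty]$. For a target $\mathbf p$ with positive entries, put
$$\Delta_g(\mathbf p,\mathbf q)=\sum_i p_i\,g(q_i/p_i).$$

### 2.2 Depth and Precision

**Definition 2.4.** A sampler has *precision* at most $k$ if every simple path from the root contains at most $k$ branch nodes. It has *depth* at most $k$ if every branch node is within $k-1$ edges of the root. A *$k$-bit sampler* is one of depth at most $k$.

Depth never exceeds precision. We prove all lower bounds for depth and all upper bounds for precision, so the results hold for either measure. The $k$-bit samplers include all trees with $k$ levels of branch nodes and arbitrary extra edges, in particular those built in [7].

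Definition 2.13 of [7] counts only simple paths that end at a leaf. Our upper bounds hold for that definition too. Our lower bounds need the convention above, since otherwise branch nodes lying on no such path would go uncounted.

A *tree sampler* is a finite binary tree whose terminal positions are leaves or back-edges to ancestors. A simple path from its root cannot use a back-edge, so its precision is at most its height.

**Problem 2.5.** Given $\mathbf p$, $\Delta_g$, and $k$, construct a sampler of precision close to $k$ whose error is no larger than that of any $k$-bit sampler.

## 3 Characterizing the outputs of $k$-bit samplers

We begin with two necessary conditions. The denominator bound is due to Zhou, Chen, and Bruck [10, Theorem 2]; we include a short proof.

**Proposition 3.1.** Let a $k$-bit sampler have size $S$ and output $\mathbf q$. Then $S<2^k$, the $q_i$ have a common denominator $Z\le2^S$, and every nonzero $q_i$ is at least $2^{-k}$.

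*Proof.* At most $2^j$ nodes are at distance $j$ from the root, so $S<2^k$. Every leaf is within $k$ edges of the root, which gives the last claim.

Let $A$ count the edges between branch nodes. The probabilities of returning $i$ from the various branch nodes solve a linear system with matrix $2I-A$ and an integer right-hand side. Hence $\det(2I-A)$ is a common denominator. The nonnegative matrix $P=A/2$ has spectral radius below one, so
$$0<\det(2I-A)=2^S\exp\Big(-\sum_{j\ge1}\operatorname{tr}(P^j)/j\Big)\le2^S.\qquad\square$$

For a rational distribution $\mathbf q$, let $Z\ge2$ be a common denominator and put
$$h=\max_{i:\,q_i>0}\lceil\log(1/q_i)\rceil .$$
When $Z$ is the least common denominator, Proposition 3.1 says that every exact sampler has depth at least $\max\{h,\log\log Z\}$. The next two theorems, proved in Section 5, nearly attain this bound.

**Theorem 3.2.** There is an exact tree sampler for $\mathbf q$ with size $O(n\log Z)$, cost $O(\log(n\log Z))$, and precision at most
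$$\max\{\,h+6,\ \lceil\log\log Z\rceil+\lceil\log n\rceil+15\,\}.$$
It can be built in time polynomial in $n$ and $\log Z$.

**Theorem 3.3.** Let $0<\delta\le1$ and $\Lambda=\log(n\log Z/\delta)$. There is an exact sampler for $\mathbf q$ with size $O(n\log(nZ/\delta))$, cost at most $H(\mathbf q)+2+\delta$, and precision at most
$$\max\{\,h+\log n,\ \log\log Z+\log(n^2\Lambda/\delta)\,\}+O(1).$$
It can be built in time polynomial in $n$, $\log Z$, and $\log(1/\delta)$.

A sampler that is both shallow and large must waste some entropy.

**Proposition 3.4.** A $k$-bit sampler of size $S\ge4nk$ has gap at least $2^{-k-3}S\log(S/4n)$.

*Proof.* Let $w_j$ count the bit strings of length $j$ on which the sampler has not yet halted. Then $C(T)=\sum_jw_j2^{-j}$, the sequence $w_j2^{-j}$ is nonincreasing, and $\sum_{j<k}w_j\ge S$.

At most $\lfloor2^jq_i\rfloor$ strings of length $j$ have already returned $i$, with equality for the Knuth–Yao tree. Thus $w_j\ge w_j^*:=\sum_i(2^jq_i-\lfloor2^jq_i\rfloor)$, where $w_j^*<n$. The gap is the sum of the nonnegative terms $(w_j-w_j^*)2^{-j}$.

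Put $t=\lfloor\frac12\log(S/4n)\rfloor$, so that $0\le2t<k$. It suffices to show that the gap is at least $(t+1)2^{-k-2}S$.

*Case 1: $\sum_{j<k-t}w_j\ge S/2$.* These levels contribute at least $2^{t-k}(S/2-nk)\ge2^{t-k-2}S$, and $2^t\ge t+1$.

*Case 2: $\sum_{k-t\le j<k}w_j>S/2$.* By monotonicity, $w_j2^{-j}\ge2^{-k-1}S$ for every $j\le k-t$. For each of the $t+1$ levels $k-2t\le j\le k-t$, we therefore have $w_j\ge2^{-2t-1}S\ge2n$. Each such level contributes at least $w_j2^{-j}/2\ge2^{-k-2}S$. $\square$

**Remark 3.5.** Theorem 3.4 of [7] asserts that $k$-bit entropy-optimal samplers only produce denominators dividing $2^k$ or some $2^k-2^l$. This can fail when there are cycles of different lengths. Flip once to choose between the two-node Knuth–Yao cycle for $(1/3,2/3)$ and the three-node cycle for $(1/7,6/7)$, on disjoint outcomes. The result is entropy-optimal for $(1/6,1/3,1/14,3/7)$ and has precision $4$, whereas $42\mid2^k-2^l$ with $l<k$ requires $k\ge7$. We do not use that theorem, and our class of competitors includes such samplers.

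## 4 Approximations that match every $k$-bit sampler

Fix $k\ge1$ and put
$$\tau=2^{-k},\qquad N=2^{2^k},\qquad \eta=\frac1{2N^2},\qquad B=2^{k+2}.$$
Let $\mathcal F_k$ be the finite set of distributions that have a common denominator at most $N$ and whose nonzero entries are at least $\tau$. By Proposition 3.1, it contains the output of every $k$-bit sampler.

### 4.1 The Approximation Algorithm

To *round* a distribution to a grid means to move each entry to an adjacent grid point while keeping the sum equal to one. Entries already on the grid stay fixed.

> **Algorithm 1.** *Input:* a target $\mathbf p$, a divergence $\Delta_g$, and $k$.
>
> 1. Relabel so that $p_1\ge\dots\ge p_n$.
> 2. For each $m=1,\dots,\min\{n,2^k\}$:
>    - (a) Choose $\lambda>0$ so that the numbers $x_i=\max\{\tau,\lambda p_i\}$, $i\le m$, sum to one. Set $x_i=0$ for $i>m$.
>    - (b) Round $\mathbf x$ to multiples of $2^{-B}$, and record the result as a candidate.
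>    - (c) For each $i$, look for a fraction $a_i$ with denominator at most $N$ and $|a_i-x_i|<\eta$. If all exist and $\mathbf a\in\mathcal F_k$, record $\mathbf a$ as a candidate.
> 3. Return a candidate $\hat{\mathbf p}$ of least divergence from $\mathbf p$.

Each $a_i$ is unique if it exists, because distinct fractions with denominators at most $N$ differ by at least $2\eta$. The candidates do not depend on $g$.

**Theorem 4.1 (Main theorem).** For every target $\mathbf p$, every $f$-divergence $\Delta_g$, and every $k\ge1$, the output of Algorithm 1 satisfies
$$\Delta_g(\mathbf p,\hat{\mathbf p})\le\Delta_g(\mathbf p,\mathbf q)$$
whenever $\mathbf q$ is the output of a $k$-bit sampler. Moreover:

1. $\hat{\mathbf p}$ has an exact sampler of precision at most $k+\lceil\log n\rceil+17$.
2. For $0<\delta\le1$, it has an exact sampler of precision $k+O(\log(nk/\delta))$ and cost at most $H(\hat{\mathbf p})+2+\delta$.

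For rational $\mathbf p$, these samplers can be found using at most $2n$ evaluations of $\Delta_g$, plus time polynomial in the input length, $2^k$, and $\log(1/\delta)$.

### 4.2 Analysis: Correctness

Fix $\mathbf q\in\mathcal F_k$ with finite divergence. We show that some candidate is at least as close to $\mathbf p$.

*Reduction to an initial segment.* Suppose $i<j$, $q_i=0$, and $q_j=a>0$. Then $g(0)$ is finite, and exchanging the two entries changes the divergence by
$$a\left(\frac{g(a/p_i)-g(0)}{a/p_i}-\frac{g(a/p_j)-g(0)}{a/p_j}\right).$$
This is nonpositive by convexity, since $a/p_i\le a/p_j$. We may thus assume that $\mathbf q$ has support $[m]$, where $m\le2^k$. Let $\mathbf x$ and $\lambda$ be the values from Step 2(a) for this $m$.

If $|q_i-x_i|<\eta$ for all $i$, then $\mathbf q$ is itself recorded in Step 2(c). Otherwise, the positive and negative parts of $\mathbf q-\mathbf x$ each sum to at least $\eta$. With $t=\tau\eta\le\eta/m$, there are then indices $i,j\le m$ such that
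$$q_i\ge x_i+t,\qquad q_j\le x_j-t. \tag{1}$$
We show that in this case the candidate $\tilde{\mathbf x}$ from Step 2(b) is at least as close as $\mathbf q$.

*Normalizing the divergence.* Let $\gamma$ be a subgradient of $g$ at $\lambda$, and put
$$\psi(z)=g(\lambda+z)-g(\lambda)-\gamma z .$$
Then $\psi$ is convex and nonnegative, with $\psi(0)=0$. For any distribution $\mathbf y$ with support $[m]$, the linear terms cancel and give
$$E(\mathbf y):=\Delta_g(\mathbf p,\mathbf y)-\Delta_g(\mathbf p,\mathbf x)=\sum_{l\le m}p_l\left[\psi\Big(\frac{y_l}{p_l}-\lambda\Big)-\psi\Big(\frac{x_l}{p_l}-\lambda\Big)\right]. \tag{2}$$
Put $P=p_1+\dots+p_m$ and $M=\max\{\psi(t/P),\psi(-t/P)\}$.

*A lower bound for $\mathbf q$.* Every term of $E(\mathbf q)$ is nonnegative. Indeed, either $x_l=\lambda p_l$, or $q_l\ge\tau=x_l>\lambda p_l$, and $\psi$ is nondecreasing on $[0,\infty)$.

Take $i$ and $j$ from (1). Since $\psi$ is superadditive on $[0,\infty)$, the $i$th term is at least $p_i\psi(t/p_i)$. Since $x_j>q_j\ge\tau$, we have $x_j=\lambda p_j$, so the $j$th term is at least $p_j\psi(-t/p_j)$. Convexity gives $p\,\psi(z/p)\ge P\psi(z/P)$ for $0<p\le P$. Hence $E(\mathbf q)\ge PM$.

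*An upper bound for $\tilde{\mathbf x}$.* Entries with $x_l=\tau$ lie on the grid and contribute zero to (2). Every other $l\le m$ has $x_l=\lambda p_l>\tau$. As $\lambda P\le\sum_lx_l=1$, it follows that $p_l\ge\tau P$. Also $B\ge2^{k+1}+2k+1$, so $2^{-B}\le\tau t$. Therefore
$$\left|\frac{\tilde x_l}{p_l}-\lambda\right|\le\frac{2^{-B}}{\tau P}\le\frac tP .$$
The $l$th term is thus at most $p_lM$, and $E(\tilde{\mathbf x})\le PM\le E(\mathbf q)$. This proves the error guarantee.

Every candidate has denominator at most $2^B$, and its nonzero entries are at least $\tau$. Theorems 3.2 and 3.3, with $h\le k$ and $\log\log Z\le k+2$, give the two samplers.

### 4.3 Analysis: Runtime

In Step 2(a), one may take
$$\lambda=\min_{1\le j\le m}\frac{1-(m-j)\tau}{p_1+\dots+p_j}.$$
By Legendre's criterion, the fraction $a_i$ in Step 2(c), if it exists, is a convergent of the continued fraction of $x_i$. Both steps therefore take polynomial time, and there are at most $2n$ candidates. Together with the construction times in Theorems 3.2 and 3.3, this completes the proof of Theorem 4.1. $\square$

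## 5 Constructing shallow samplers

### 5.1 Nested Rejection Gadgets

For $d\ge7$, put
$$s_d=\lfloor d/2\rfloor-3,\qquad e_d=\lfloor d/2\rfloor .$$
We write $s$ and $e=s+3$ when $d$ is understood.

**Definition 5.1 (Gadget).** A *$d$-gadget* is a tree sampler with outcomes *success*, *failure*, and *return*, built recursively along a path $z_0,\dots,z_s$ from the root $z_0$.

- For $1\le i\le s$, the children of $z_{i-1}$ are $z_i$ and the root of a $(d-i)$-gadget. The *return* leaves of this subgadget are replaced by back-edges to $z_0$. Its other leaves keep their labels.
- The node $z_s$ is the root of a dyadic tree. This tree takes a back-edge to $z_0$ with probability $1/4$, and gives *return* with probability $1/4$, *success* with probability $c$, and *failure* with probability $1/2-c$. Here $c\in[0,1/2]$ is any multiple of $2^{-s-5}$.

Different subgadgets may use different parameters $c$. A $7$-gadget has no subgadgets, and for $d\ge8$ all subgadget indices are at least $d-s=\lceil d/2\rceil+3\ge7$. Since $2s+5\le d$, induction shows that a $d$-gadget has height at most $d$.

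A *pass* starts at $z_0$ and ends at a leaf or a back-edge to $z_0$. Let $\rho_d$ be the probability that a pass ends at such a back-edge, and let $u_d$ be the overall probability of *return*. Neither depends on the parameters $c$, since
$$\rho_d=2^{-s-2}+\sum_{i=1}^s2^{-i}u_{d-i},\qquad u_d=\frac{2^{-s-2}}{1-\rho_d}. \tag{3}$$
By induction, $\rho_d\le1/2$ and $u_d\le2^{-s-1}\le1/2$. Define recursively
$$Q_d=\prod_{i=1}^sN_{d-i},\qquad N_d=2^{s+2}Q_d(1-\rho_d), \tag{4}$$
so that $u_d=Q_d/N_d$. The first values are $N_7=3$, $N_8=17$, $N_9=107$, and $N_{10}=23689$.

**Lemma 5.2.** The numbers $N_{d-1},\dots,N_{d-s}$ are pairwise coprime. The number $N_d$ is an odd integer coprime to $Q_d$, and $\log N_d\ge2^{d-7}$.

*Proof.* We use induction on $d$. Suppose $d-s\le j<j'<d$. Since $d-s_d$ is nondecreasing in $d$, we have $j\ge j'-s_{j'}$. Thus $N_j$ divides $Q_{j'}$ and is coprime to $N_{j'}$.

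By (3) and (4),
$$N_d=(2^{s+2}-1)Q_d-\sum_{i=1}^s2^{s+2-i}\,Q_{d-i}\,\frac{Q_d}{N_{d-i}} .$$
The first term is odd and the others are even. Modulo $N_{d-i}$, only the $i$th summand survives, and each of its factors is a unit. Hence $N_d$ is odd and coprime to $Q_d$.

For the growth, we prove the stronger bound $\log N_d\ge2^{d-7}+2^{s}-1$. From $N_d\ge2^{s+1}Q_d$ and the induction hypothesis,
$$\log N_d\ge2^{d-7}-2^{d-s-7}+1+\sum_{i=1}^s2^{s_{d-i}} .$$
It suffices to check that
$$2+\sum_{i=1}^s2^{s_{d-i}}\ge2^s+2^{d-s-7}. \tag{5}$$
For even $d$, the right side is $3\cdot2^{s-1}$ and the exponents on the left are $s-1,s-1,s-2,s-2,\dots$. For odd $d$, the right side is $2^{s+1}$ and the exponents are $s,s-1,s-1,\dots$. When $s\ge4$, the first four terms of the sum suffice. For $d=7,\dots,13$, the left sides of (5) are $2,3,4,6,8,12,18$ and the right sides are $2,3,4,6,8,12,16$. $\square$

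The parameters $c$ give complete control of the success probability within a short interval.

**Lemma 5.3.** There is a number $\beta_d$ such that every multiple of $1/(2^eN_d)$ in $[\beta_d,\beta_d+2^{-e})$ is the success probability of some $d$-gadget.

*Proof.* Define recursively
$$\alpha=3\cdot2^{-e}+\sum_{i=1}^s2^{-i}\beta_{d-i},\qquad\beta_d=\frac{\alpha}{1-\rho_d}.$$
Let $v$ be one of the stated multiples. We must make a single pass end in success with probability $W=(1-\rho_d)v$. Note that $W\in[\alpha,\alpha+2^{-e})$. With $K=2s+5$, equation (4) shows that $2^KW$ is a multiple of $1/Q_d$.

By induction, the $i$th subgadget can be given success probability
$$v_i=\frac{b_i}{2^{e_{d-i}}N_{d-i}}\in[\beta_{d-i},\beta_{d-i}+2^{-e_{d-i}}),$$
where $b_i$ is any of $N_{d-i}$ consecutive integers. We have $K-i-e_{d-i}\ge2$, and $N_{d-i}$ is odd. Consequently $2^{K-i}v_i$ runs through all multiples of $1/N_{d-i}$ modulo one.

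By Lemma 5.2 and the Chinese remainder theorem, we can choose the $v_i$ so that $2^K(W-\sum_i2^{-i}v_i)$ is an integer. Then
$$c=2^s\Big(W-\sum_{i=1}^s2^{-i}v_i\Big)$$
is a multiple of $2^{-s-5}$.

It remains to check the range of $c$. Since $e_{d-i}\ge e-\lceil i/2\rceil$,
$$0\le\sum_{i=1}^s2^{-i}(v_i-\beta_{d-i})\le2^{-e}\sum_{i\ge1}2^{-\lfloor i/2\rfloor}=3\cdot2^{-e}.$$
Hence $0\le c\le2^s\cdot4\cdot2^{-e}=1/2$. With this $c$, a pass succeeds with probability $\sum_i2^{-i}v_i+2^{-s}c=W$. $\square$

**Lemma 5.4.** Every $d$-gadget has cost $O(d)$. The gadgets of Lemma 5.3 can be built in time polynomial in $2^d$.

*Proof.* Let $C_d$ be the largest cost of a $d$-gadget, and let $C'$ be the largest $C_j$ with $j<d$, or zero if $d=7$. The expected length of a pass is at most
$$\sum_{i=1}^s2^{-i}(i+C_{d-i})+2^{-s}(2s+5)\le7+C' .$$
Thus $C_d\le(7+C')/(1-\rho_d)$. Every subgadget index exceeds $d/2$, so (3) and the bound $u_j\le2^{-s_j-1}$ give $\rho_d=O(2^{-d/4})$. The product $\prod_d(1-\rho_d)^{-1}$ therefore converges, and $C_d=O(d)$.

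Proposition 3.1, applied to the reduced fraction $u_d$, gives $N_d\le2^{2^d}$. By induction, $\beta_d$ is a multiple of $1/(2^eN_d)$. The recursion thus makes fewer than $2^d$ calls, each on integers with $O(2^d)$ bits. $\square$

### 5.2 Rational Coins

An *$x$-coin* is a tree sampler that succeeds with probability $x$ and otherwise fails.

**Lemma 5.5.** If $x\in[1/3,2/3]$ has denominator at most $N$, there is an $x$-coin of height at most $\lceil\log\log N\rceil+10$, size $O(\log N)$, and cost $O(1+\log\log N)$.

*Proof.* Take $d=\lceil\log\log N\rceil+7$, so that $N_d\ge N$.

First let $y\in[1/4,3/4]$ be a multiple of $1/(4N_d)$. By Lemma 5.3, some $d$-gadget has success probability $v\equiv4y\pmod{2^{-e}}$. Then $y-v/4$ is a multiple of $2^{-e-2}$ in $[0,3/4]$. Use a dyadic tree that enters this gadget with probability $1/4$, succeeds with probability $y-v/4$, and otherwise fails. Treat *return* as failure. The gadget sits at level two, so this is a $y$-coin of height at most $d+2$.

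Now write $x=a/b$ with $b\le N$, and put $\theta=b\lfloor4N_d/b\rfloor/(4N_d)$, so that $3/4<\theta\le1$. Both $y_1=\theta x$ and $y_0=\theta(1-x)$ are multiples of $1/(4N_d)$ in $[1/4,3/4]$.

Flip once to choose between a $y_1$-coin and a $y_0$-coin. Success of the first means success, and success of the second means failure. Failure of either takes a back-edge to the root. The resulting success probability is $y_1/(y_0+y_1)=x$.

The height is at most $d+3$, so the size is below $2^{d+3}=O(\log N)$. Each round terminates with probability $\theta/2>3/8$, so the cost is $O(d)$. $\square$

For a small probability, the levels needed for its magnitude and for its denominator can be placed side by side.

**Lemma 5.6.** If $x\in(0,1/2]$ has denominator at most $N$, there is an $x$-coin of size $O(\log N)$, cost $O(1+\log\log N)$, and height at most
$$1+\max\{\lceil\log(3/x)\rceil,\ \lceil\log\log(6N)\rceil+10\}.$$

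*Proof.* Put $l=\lceil\log(3/x)\rceil$ and choose a multiple $u$ of $2^{-l}$ in $[4x/3,5x/3]$. Then $y=2-u/x$ lies in $[1/3,2/3]$. If $x=a/b$ with $b\le N$, the denominator of $y$ is at most $a2^l<6N$.

Flip once. On heads, run a dyadic $u$-coin, which has height at most $l$ and cost at most two. On tails, run the $y$-coin of Lemma 5.5, restarting if it succeeds and failing if it fails. The success probability is
$$\frac{u/2}{1-y/2}=x .$$
A round restarts with probability at most $1/3$, and $l=O(\log N)$. The stated bounds follow. $\square$

### 5.3 General Distributions

*Proof of Theorem 3.2.* For each $i$ with $q_i>0$, put
$$l_i=\left\lceil\log\frac2{q_i+1/n}\right\rceil,\qquad x_i=2^{l_i}q_i/8 .$$
Then $1\le l_i\le\lceil\log n\rceil+1$ and $\sum_i2^{-l_i}\le1$. Also $x_i<1/2$, and $x_i$ has denominator at most $8Z$.

Use a dyadic tree to select $i$ with probability $2^{-l_i}$, sending the remaining probability back to the root. After selecting $i$, run the $x_i$-coin of Lemma 5.6. Output $i$ if it succeeds, and go back to the root otherwise.

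A round outputs $i$ with probability $q_i/8$. The sampler is therefore exact and takes eight rounds on average. The bounds on size, cost, and construction time follow from Lemmas 5.4–5.6.

The height through the coin for $i$ is at most
$$\max\{\,1+\lceil\log(24/q_i)\rceil,\ l_i+\lceil\log\log(48Z)\rceil+11\,\}.$$
The first term is at most $h+6$. Since $\log(48Z)\le8\log Z$, the second is at most $\lceil\log n\rceil+\lceil\log\log Z\rceil+15$. $\square$

### 5.4 Reducing the Entropy Cost

To save entropy, we enter the shallow sampler only rarely. Fix an integer $D\ge1$ and integers $0\le b_i\le2^Dq_i$. Put
$$r_i=2^Dq_i-b_i,\qquad R=\sum_ir_i\in\mathbb Z .$$
Build the dyadic tree for $(b_1,\dots,b_n,R)/2^D$. If $R>0$, connect the leaves of the last outcome to a single copy of the sampler $T'$ that Theorem 3.2 gives for $\mathbf r/R$.

The resulting sampler $T$ is exact for $\mathbf q$. Its precision is at most $D$ plus that of $T'$, and
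$$C(T)\le\sum_i\nu(b_i2^{-D})+R2^{-D}\big(D+C(T')\big). \tag{6}$$

*Proof of Theorem 3.3.* Take $b_i=\max\{\lfloor2^Dq_i\rfloor-1,0\}$. Then $\min\{1,2^Dq_i\}\le r_i<2$, and $r_i=0$ when $q_i=0$. Thus $R<2\min\{n,Z\}$. The distribution $\mathbf r/R$ has denominator at most $2Z^2$, and its nonzero entries are at least $\min\{1,2^{D-h}\}/(2n)$. By Theorem 3.2, the precision of $T$ is at most
$$\log n+\max\{h,\ D+\log\log Z\}+O(1).$$

The function $x\log(1/x)+2x$ is increasing on $[0,1]$. By Theorem 2.2, the sum in (6) is therefore at most $H(\mathbf q)+2$. The remaining term is at most $2n2^{-D}(D+O(\Lambda))$.

Choose $D=\lceil\log(n\Lambda/\delta)\rceil+D_0$, where $D_0$ is a sufficiently large absolute constant. Since $D\le2\Lambda+D_0+1$, that term is at most $\delta$. The dyadic tree adds at most $nD$ branch nodes, which gives the size bound. $\square$

## 6 Trade-offs among error, precision, and entropy

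### 6.1 Comparing Error at Equal Precision

The improvement over [7] does not depend on being granted extra precision.

**Corollary 6.1.** Suppose $k\ge\lceil\log n\rceil+15$ and $\min_ip_i\ge2^{6-k}$. Put $L=2^{k-\lceil\log n\rceil-15}$. There is a sampler of precision at most $k$ and size $O(nL)$ whose total variation error is at most $n2^{-L-1}$.

*Proof.* Round $\mathbf p$ to multiples of $2^{-L}$. Every nonzero entry of the result is at least $2^{6-k}$, so Theorem 3.2 applies with $h\le k-6$ and $Z=2^L$. $\square$

For example, take $n=100$, $k=32$, and probabilities at least $2^{-26}$. The error bound of [7] is $50\cdot2^{-32}$, while Corollary 6.1 gives $50\cdot2^{-1024}$.

### 6.2 The Optimal Error Exponent

Let $\varepsilon_k(\delta)$ be the least total variation error for $\mathbf p$ among $k$-bit samplers with gap at most $\delta$.

**Theorem 6.2.** Fix $n\ge2$. For Lebesgue-almost every $\mathbf p$, as $k\to\infty$,
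$$\log\frac1{\varepsilon_k(\delta)}=\begin{cases}\Theta(k),&\delta=0,\\[2pt] \Theta\!\left(\dfrac{\delta2^k}{\log(\delta2^k)}\right),&k^32^{-k}\le\delta\le1,\\[8pt] \Theta(2^k),&\delta=\infty.\end{cases}$$
The implied constants do not depend on $\delta$, and the rates are attained by samplers of precision at most $k$.

*Proof.* By the Borel–Cantelli lemma, for almost every $\mathbf p$ there is $\kappa>0$ such that
$$|p_1-a/Z|\ge\kappa Z^{-3},\qquad\operatorname{dist}(2^Dp_i,\mathbb Z)\ge\kappa D^{-2} \tag{7}$$
for all integers $a$, all integers $Z,D\ge1$, and all $i$. Fix such a target. Put $X=\delta2^k$ in the middle case.

*Limits on accuracy.* By (7) and Proposition 3.1, a sampler of size $S$ has error at least $\kappa2^{-3S}$. So it suffices to bound $S$. Always $S<2^k$. If the gap is zero and $k\ge2$, Proposition 3.4 gives $S<4nk$. In the middle case, it gives either $S<4nk$ or $S\log(S/4n)\le8X$. Since $X\ge k^3$, both alternatives imply $S=O(X/\log X)$.

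*Constructions.* For $\delta=0$, use the dyadic tree for a rounding of $\mathbf p$ to multiples of $2^{-k}$. For $\delta=\infty$, use Corollary 6.1.

In the middle case, let $\sigma>0$ be a small constant depending only on $n$, and put
$$L=\lfloor\sigma X/\log X\rfloor,\qquad D=k-\lceil\log L\rceil-\lceil\log n\rceil-16 .$$
Because $k^3\le X\le2^k$, we have $L/k^2\to\infty$ uniformly in $\delta$, and $1\le D\le k$ for large $k$. Round $\mathbf p$ to a distribution $\mathbf q$ on multiples of $2^{-L}$. Its error is at most $n2^{-L}$.

Apply Section 5.4 with $b_i=\lfloor2^Dq_i\rfloor$, so that $R<n$. Since $|2^Dq_i-2^Dp_i|\le2^{k-L}$, condition (7) gives $r_i\ge\kappa/(2k^2)$ for large $k$. Hence all entries of $\mathbf r/R$ are at least $1/L$, and its denominator is at most $2^{2L}$. By Theorem 3.2, the precision of $T'$ is at most $\lceil\log L\rceil+\lceil\log n\rceil+16$. The precision of $T$ is therefore at most $k$.

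For this choice of $b_i$, the number $b_i2^{-D}$ consists of the first $D$ binary digits of $q_i$. Thus $\nu(q_i)\ge\nu(b_i2^{-D})+Dr_i2^{-D}$. Subtracting these inequalities from (6), the gap is at most
$$R2^{-D}C(T')=O_n(2^{-k}L\log L)=O_n(\sigma\delta).$$
This is at most $\delta$ when $\sigma$ is small enough. $\square$

## 7 Conclusion

Exact entropy-optimality has a high price in precision. For almost every target it limits the error to $2^{-\Theta(k)}$, whereas any fixed positive allowance of wasted flips permits error $2^{-\Theta(2^k/k)}$. With slightly more than $k$ bits of precision, one can match every $k$-bit sampler under any $f$-divergence. We have not determined whether the best $k$-bit sampler can be found efficiently with no additional precision, nor the exact dependence of the optimal precision on $n$.
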